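# A SHORT PROOF FOR THE CONFORMAL PLATE BUCKLING EQUATION

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** The equation $\Delta_g^2u=1$ for a metric $g=e^{2u}g_0$ on $\mathbb R^2$ is equivalent to the system $-\Delta u=Ke^{2u}$, $-\Delta K=e^{2u}$. Chanillo and Kiessling used scattering theory to construct a radial solution for each integral curvature $\kappa\in(2\pi,4\pi)$. We obtain these solutions from one explicit contraction, by taking the enclosed area as the independent variable. We also show that $\kappa$ alone determines the radial solution up to translation and scaling, which answers one of their questions. Their asymptotic formulas and their identity $\alpha^2=2\kappa(4\pi-\kappa)$ for the area $\alpha$ of a general solution receive a short proof as well. Here one correction is necessary: the value $\kappa=2\pi$, which they exclude, does occur.

## I. INTRODUCTION

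This paper concerns the conformal plate buckling equation of Chanillo and Kiessling [6],

$$\Delta_g^2u(x)=1,\qquad x\in\mathbb R^2, \tag{1.1}$$

where $g_0$ is the Euclidean metric, $g=e^{2u}g_0$, and $\Delta_g=e^{-2u}\Delta$. In terms of the Gauss curvature $K$ of $g$, it reads

$$-\Delta u=Ke^{2u},\qquad -\Delta K=e^{2u}. \tag{1.2}$$

Translations preserve (1.2), and so do the scalings that replace $u,K$ by $u(cx)+\ln c$, $K(cx)$ with $c>0$. We denote the area and the integral curvature by

$$\alpha=\int_{\mathbb R^2}e^{2u}\,dx,\qquad \kappa=\int_{\mathbb R^2}Ke^{2u}\,dx, \tag{1.3}$$

and call them finite when the integrals converge absolutely.

There are two main theorems in [6]. The first describes solutions at infinity. The second, announced in part in [5], gives radial solutions, and its proof fills most of that paper. Following [10], it treats the radial equations as a scattering problem, which it solves by two monotone iterations, a gradient flow and a continuity argument. We know of no other proof. We prove both theorems below, the first in corrected form, without using any result of [6].

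**Theorem 1.1:** *Let $u,K\in C^2(\mathbb R^2)$ solve (1.2) with $\alpha$ and $\kappa$ finite, and suppose that $\sup_x\int_{B_1(x)}K_+<\infty$. Then $2\pi\le\kappa<4\pi$ and*

$$\alpha=\sqrt{2\kappa(4\pi-\kappa)}. \tag{1.4}$$

*Moreover, uniformly as $|x|\to\infty$,*

$$u(x)+\frac{\kappa}{2\pi}\ln|x|\ \longrightarrow\ u(0)+\frac1{2\pi}\int_{\mathbb R^2}\ln|y|\,K(y)e^{2u(y)}\,dy, \tag{1.5}$$

$$K(x)+\frac{\alpha}{2\pi}\ln|x|\ \longrightarrow\ K(0)+\frac1{2\pi}\int_{\mathbb R^2}\ln|y|\,e^{2u(y)}\,dy. \tag{1.6}$$

*The limit in (1.6) is finite. The limit in (1.5) is finite if $\kappa>2\pi$, and is $-\infty$ if $\kappa=2\pi$.*

*Remarks:* 1. Theorem 1.1 of [6] asserts under these hypotheses that $\kappa>2\pi$, hence $\alpha<2^{3/2}\pi$, and that (1.5) holds with a finite constant. **That assertion is false.** The solution with $\kappa=2\pi$ in Theorem 1.2 below satisfies all the hypotheses. Our theorem recovers every conclusion of theirs whenever $\kappa\ne2\pi$.

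2. The gap lies in Corollary 2.2 of [6], from which $\kappa>2\pi$ is deduced there. Its proof obtains $\ln(1+|y|)e^{2u}\in L^1$. A finite limit in (1.5) requires $\ln(1+|y|)Ke^{2u}\in L^1$, which costs one more logarithm.

The whole range of $\kappa$ in Theorem 1.1 is realized.

**Theorem 1.2:** *For each $\kappa\in[2\pi,4\pi)$ there is a $C^\infty$ solution $u,K$ of (1.2) with finite area and integral curvature $\kappa$, such that $u$ and $K$ are radially symmetric and strictly decreasing, and $K^*=\max K>0$. Every radially symmetric solution with integral curvature $\kappa$ is obtained from this one by a translation and a scaling.*

*Remark:* This contains Theorem 1.2 of [6], where $\kappa>2\pi$ and uniqueness is asserted only when $K^*$ is prescribed as well.

Translations and scalings leave $K^*$ unchanged. Thus $\kappa$ determines $K^*$, and Open Problem 1.3 of [6] has an affirmative answer. We do not treat Open Problem 1.4 of [6], which asks whether all solutions in Theorem 1.1 are radial.

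Section II proves Theorem 1.1. It uses logarithmic potentials as in [6, 7], the Jensen inequality argument of Brezis and Merle [4], and a symmetrization familiar from vortex dynamics [11].

Section III proves Theorem 1.2 and is independent of Section II. Its main observation is that, in the area variable, the radial system becomes the single equation $WW'''=2s$. This variable is the moment map of the momentum construction in Kähler geometry; see Hwang and Singer [9]. The equation is the profile equation for source-type thin films with mobility exponent 2, studied under other boundary conditions in [1, 3]. From the thin film literature we borrow the sign argument for the difference of two solutions [1, 3] and the use of a Green function [2, 8]. The metric in which we contract is Thompson's [12].

## II. PROOF OF THEOREM 1.1.

Let $(v,\rho)$ stand for either $(u,Ke^{2u})$ or $(K,e^{2u})$. Then $-\Delta v=\rho$, the function $\rho$ is continuous and integrable, and $M=\int\rho$ equals $\kappa$ or $\alpha$. We split the logarithmic potential of $\rho$ into a far part and a near part,

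$$F\rho(x)=\frac1{2\pi}\int\big(\ln|y|-\ln_+|x-y|\big)\rho(y)\,dy,\qquad N\rho(x)=\frac1{2\pi}\int\ln_+\frac1{|x-y|}\,\rho(y)\,dy,$$

where $\ln_+=\max\{\ln,0\}$. The triangle inequality gives

$$\big|\ln_+|p|-\ln_+|q|\big|\le\ln(1+|p-q|). \tag{2.1}$$

Hence the kernel of $F$ is at most $\ln_+(1/|y|)+\ln(1+|x|)$ in absolute value. By dominated convergence, $F\rho$ is continuous and

$$F\rho(x)=-\Big(\frac M{2\pi}+o(1)\Big)\ln|x|\qquad\text{as }|x|\to\infty. \tag{2.2}$$

**Lemma 2.1:** *We have $v=v(0)+F\rho+N\rho$.*

*Proof of Lemma 2.1:* The function $h=v-F\rho-N\rho$ is harmonic, and $h(0)=v(0)$. The integrals $\int_{B_1(x)}v_+$ are bounded in $x$: for $K$ this is a hypothesis, and for $u$ it follows from $u_+\le e^{2u}$. Also $N\rho\in L^1(\mathbb R^2)$, since it is a convolution of integrable functions. The mean value property on $B_1(x)$ and (2.2) now give $h(x)\le C\ln(2+|x|)$. By the one-sided Liouville theorem, $h$ is constant. ∎

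The identity (1.4) needs no asymptotic information.

**Proposition 2.2:** *We have $\alpha^2=2\kappa(4\pi-\kappa)$. In particular, $0<\kappa<4\pi$.*

*Proof of Proposition 2.2:* Fix a smooth, compactly supported vector field $X$ with $X(x)=x$ on $B_1(0)$, and put $X_R(x)=RX(x/R)$. The Lipschitz constant of $X_R$ does not depend on $R$. By Lemma 2.1,

$$\nabla v(x)=-\frac1{2\pi}\int\frac{x-y}{|x-y|^2}\,\rho(y)\,dy .$$

Symmetrizing in $x,y$ and using dominated convergence, we find as $R\to\infty$ that

$$\int\rho\,X_R\cdot\nabla v=-\frac1{4\pi}\iint\frac{(X_R(x)-X_R(y))\cdot(x-y)}{|x-y|^2}\,\rho(x)\rho(y)\,dx\,dy\ \longrightarrow\ -\frac{M^2}{4\pi}.$$

Integration by parts gives

$$-\int Ke^{2u}\operatorname{div}X_R=\int e^{2u}X_R\cdot\nabla K+2\int Ke^{2u}X_R\cdot\nabla u .$$

In the limit this is $-2\kappa=-(\alpha^2+2\kappa^2)/4\pi$. ∎

**Lemma 2.3:** *For both choices of $\rho$, we have $N\rho(x)\to0$ as $|x|\to\infty$.*

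*Proof of Lemma 2.3:* First let $\rho=Ke^{2u}$, and take $|x|$ so large that $m=\int_{B_2(x)}|\rho|\le\pi/2$. Note that $m>0$, since $\Delta K<0$. Let $\mu$ be the probability measure $|\rho|\,dy/m$ on $B_2(x)$. For $z\in B_1(x)$, Jensen's inequality gives

$$e^{4N\rho(z)}\le\exp\int\ln_+\frac1{|z-y|}\,d\mu(y)\le\int\Big(1+\frac1{|z-y|}\Big)d\mu(y).$$

Therefore $\int_{B_1(x)}e^{4N\rho}\le3\pi$. With Lemma 2.1 and (2.2), this yields

$$\|e^{2u}\|_{L^2(B_1(x))}\le|x|^{-\kappa/\pi+o(1)}. \tag{2.3}$$

For either $\rho$, the Cauchy–Schwarz inequality gives $|N\rho(x)|\le C\|\rho\|_{L^2(B_1(x))}$. Since $\kappa>0$, (2.3) shows that $N(e^{2u})\to0$. Then $K=O(\ln|x|)$ by Lemma 2.1 and (2.2), so (2.3) also shows that $N(Ke^{2u})\to0$. ∎

We can now finish the proof of the theorem. The two lemmas and (2.2) give

$$\frac{u(x)}{\ln|x|}\to-\frac\kappa{2\pi},\qquad \frac{K(x)}{\ln|x|}\to-\frac\alpha{2\pi}. \tag{2.4}$$

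Since the area is finite, the first limit forces $\kappa\ge2\pi$. The lemmas also give

$$v(x)+\frac M{2\pi}\ln|x|=v(0)+\frac1{2\pi}\int\big(\ln|y|+\ln|x|-\ln_+|x-y|\big)\rho(y)\,dy+o(1). \tag{2.5}$$

The kernel in (2.5) tends to $\ln|y|$ as $|x|\to\infty$. By (2.1), it differs from $\ln|y|$ by at most $\ln(1+|y|)$ when $|x|\ge1$. Dominated convergence therefore yields the asserted finite limit whenever $\ln(1+|y|)\rho\in L^1$.

For $\rho=e^{2u}$ this condition holds by (2.4), because $Ke^{2u}\in L^1$. For $\rho=Ke^{2u}$ it holds if $\kappa>2\pi$, because (2.4) then gives $\rho=O(|y|^{-2-\epsilon})$ for some $\epsilon>0$.

Finally, let $\rho=Ke^{2u}$ and $\kappa=2\pi$. Now the condition must fail, since $u=-\ln|x|+O(1)$ would make the area infinite. By (2.4), $\rho<0$ outside a disk of radius $R\ge1$, so the integral in (1.5) is $-\infty$. Outside that disk the kernel in (2.5) is at least $-\ln2$. Fatou's lemma there, and dominated convergence inside, show that (2.5) tends to $-\infty$ as well. Theorem 1.1 is proved. ∎

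## III. PROOF OF THEOREM 1.2.

Consider a radial metric $e^{2u}g_0$ of finite area $\alpha$. Let $s\in(0,1)$ be the fraction of the area enclosed by the circle $|x|=r$, and let $\alpha\sqrt{W(s)}$ be the length of that circle. Thus

$$W=\Big(\frac{2\pi re^u}{\alpha}\Big)^2,\qquad r\frac{ds}{dr}=\frac{\alpha}{2\pi}W. \tag{3.1}$$

Primes will denote derivatives in $s$. From (3.1) alone we obtain

$$1+ru_r=\frac\alpha{4\pi}W', \tag{3.2}$$

and $e^{-2u}\Delta\phi=(W\phi')'$ for every radial function $\phi$. Hence, for $r>0$, the system (1.2) is equivalent to

$$K=-\tfrac12W'',\qquad (WK')'=-1. \tag{3.3}$$

This leads to the following boundary value problem.

**Theorem 3.1:** *For each $b\ge0$ there is exactly one $W\in C^1[0,1]\cap C^3(0,1)$ such that*

$$W>0\ \text{ and }\ WW'''=2s\ \text{ on }(0,1),\qquad W(0)=W(1)=0,\qquad W'(1)=-b. \tag{3.4}$$

*It satisfies $W'(0)=\sqrt{b^2+2}$.*

For any solution of (3.4), $W''$ is increasing. It is therefore also integrable, because $W'$ has finite limits at both ends. We first deduce Theorem 1.2.

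*Proof of Theorem 1.2:* We begin with uniqueness. Let $u,K$ be a solution with integral curvature $\kappa\in[2\pi,4\pi)$, radial about the origin. Since $rK_r$ is negative and decreasing, $K\to-\infty$. So the area $\alpha$ is finite, and we may use (3.1)–(3.3). The function $WK'=2\pi rK_r/\alpha$ vanishes at the origin. Hence (3.3) gives $WK'=-s$, that is, $WW'''=2s$.

Since $-2\pi ru_r=\int_{B_r(0)}Ke^{2u}$, formula (3.2) shows that $W\in C^1[0,1]$, with

$$W'(0)=\frac{4\pi}\alpha,\qquad W'(1)=-b,\qquad\text{where } b=\frac{2\kappa-4\pi}{\alpha}\ge0. \tag{3.5}$$

Also $W(0)=W(1)=0$, because $\int_0^\infty W\,dr/r=2\pi/\alpha$ is finite. Thus $W$ solves (3.4). By Theorem 3.1, $(4\pi/\alpha)^2=b^2+2$, which is equivalent to (1.4). Consequently $\kappa$ determines $\alpha$, then $b$, then $W$. By (3.1) it determines $r(s)$ up to a constant factor, and hence $u$ and $K$ up to a scaling.

For existence, let $\kappa\in[2\pi,4\pi)$ be given. Define $\alpha$ by (1.4) and $b$ as in (3.5), and take $W$ from Theorem 3.1. Then $W'(0)=\sqrt{b^2+2}=4\pi/\alpha$. Put

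$$\ln r=\frac{2\pi}\alpha\int_{1/2}^s\frac{dt}{W(t)},\qquad e^u=\frac{\alpha\sqrt W}{2\pi r},\qquad K=-\tfrac12W''.$$

Since $W\le Cs(1-s)$, the map $s\mapsto r$ is a diffeomorphism of $(0,1)$ onto $(0,\infty)$. The relations (3.1) and (3.3) hold, so $u,K$ solve (1.2) for $r>0$.

Near $s=0$ the function $W'''=2s/W$ is bounded. Hence $W=4\pi s/\alpha+O(s^2)$ and $\ln r=\frac12\ln s+O(1)$. It follows that $u$, $K$ and their Laplacians are bounded near the origin. The singularity there is thus removable, and $u,K\in C^\infty(\mathbb R^2)$ by elliptic regularity.

By (3.1), $2\pi re^{2u}\,dr=\alpha\,ds$. So the area is $\alpha$, and the integral curvature is

$$-\frac\alpha2\int_0^1W''\,ds=\frac\alpha2\Big(\frac{4\pi}\alpha+b\Big)=\kappa .$$

In particular $K^*>0$. The function $K$ is strictly decreasing because $W'''>0$. Finally, $W'$ is convex and $W'(1)<W'(0)$, so $W'<4\pi/\alpha$ on $(0,1)$. By (3.2), $u_r<0$. ∎

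We turn to Theorem 3.1, starting with uniqueness.

**Lemma 3.2:** *Problem (3.4) has at most one solution, and any solution satisfies $W'(0)=\sqrt{b^2+2}$.*

*Proof of Lemma 3.2:* Let $Z$ be a solution, or the difference of two solutions. The second derivative of a solution is monotone and integrable, so $s(1-s)Z''\to0$ at both ends. Since $|Z|\le Cs(1-s)$, also $ZZ''\to0$ there. Integrating $(2ZZ''-Z'^2)'=2ZZ'''$, we get

$$2\int_0^1ZZ'''\,ds=Z'(0)^2-Z'(1)^2 .$$

For $Z=W$ this reads $2=W'(0)^2-b^2$, and clearly $W'(0)\ge0$. For $Z=W_1-W_2$ the right side is nonnegative, while $ZZ'''=-2sZ^2/(W_1W_2)\le0$. Hence $Z\equiv0$. ∎

To construct a solution we write $W=s(1-s)f$ and solve

$$f(s)=b+\int_0^1\frac{k(s,t)}{f(t)}\,dt,\qquad 0<s<1, \tag{3.6}$$

where

$$k(s,t)=\frac{(1-s)^2t^2-(t-s)_+^2}{s(1-s)(1-t)}=\begin{cases}\dfrac{t^2(1-s)}{s(1-t)},&t\le s,\\[2ex] t+\dfrac{t-s}{1-s},&t\ge s.\end{cases} \tag{3.7}$$

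The second form shows that $0<k\le2$ on $(0,1)^2$. It also shows that $k$ is continuous and decreasing in $s$, and tends to $0$ as $s\to1$.

**Lemma 3.3:** *If $f>0$ solves (3.6) and $1/f\in L^1(0,1)$, then $W=s(1-s)f$ solves (3.4).*

*Proof of Lemma 3.3:* By these properties of $k$ and dominated convergence, $f$ is bounded, continuous and decreasing, with $f(1-)=b$.

Fix $\sigma\in(0,1)$ and let $s<\sigma$. Multiply (3.6) by $s(1-s)$ and split the integral at $\sigma$. For $t>\sigma$ we have $s(1-s)k=s(2t-s-st)$, and for $t<\sigma$ we use the first form in (3.7). This gives

$$W(s)=Q(s)-\int_s^\sigma\frac{(t-s)^2}{(1-t)f(t)}\,dt,$$

with $Q$ a polynomial of degree at most two. Hence $W'''=2/((1-s)f)=2s/W$.

At $s=0$ and $s=1$, the function $W$ vanishes and has the one-sided derivatives $f(0+)$ and $-b$. Being convex, $W'$ has limits at both ends, and by the mean value theorem they equal these derivatives. So $W\in C^1[0,1]$. ∎

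**Lemma 3.4:** *For $b>0$, equation (3.6) has a continuous solution $f_b\ge b$.*

*Proof of Lemma 3.4:* Write (3.6) as $f=b+If$. The continuous functions on $(0,1)$ with $b\le f\le b+2/b$ form a complete metric space under

$$d(f_1,f_2)=\sup|\ln f_1-\ln f_2|.$$

On this space $0<If\le2/b$, so $f\mapsto b+If$ maps it into itself. Since $k>0$, we have $d(If_1,If_2)\le d(f_1,f_2)$. The function $y\mapsto\ln(b+e^y)$ has slope at most $2/(b^2+2)$ where $e^y\le2/b$. Therefore

$$d(b+If_1,\,b+If_2)\le\frac2{b^2+2}\,d(f_1,f_2),$$

and Banach's fixed point theorem applies. ∎

At this point Theorem 1.2 is proved for $2\pi<\kappa<4\pi$, the range considered in [6]. The last lemma is needed only for $\kappa=2\pi$.

**Lemma 3.5:** *For $b=0$, equation (3.6) has a positive solution $f$ with $1/f\in L^1(0,1)$.*

*Proof of Lemma 3.5:* Let $b>0$. Since $f_b$ is decreasing, (3.6) and (3.7) give

$$f_b(s)\ge\frac1{f_b(s)}\int_s^1\frac{t-s}{1-s}\,dt=\frac{1-s}{2f_b(s)}.$$

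Thus $1/f_b(s)\le\sqrt{2/(1-s)}$, an integrable bound that does not depend on $b$. By (3.6), it follows that $f_b\le b+4\sqrt2$. By Helly's selection theorem, these monotone functions converge pointwise along some sequence $b\to0$. The limit $f$ obeys the same bound on $1/f$, and by dominated convergence it solves (3.6) with $b=0$. ∎

Lemmas 3.2–3.5 together prove Theorem 3.1. ∎

## References.

[1] Ben Belgacem, F., Gnann, M.V., and Kuehn, C., *A dynamical systems approach for the contact-line singularity in thin-film flows*, arXiv:1602.02733 (2016).

[2] Bernis, F., and Peletier, L.A., *Two problems from draining flows involving third-order ordinary differential equations*, SIAM J. Math. Anal. **27**, pp. 515–527 (1996).

[3] Bernis, F., Peletier, L.A., and Williams, S.M., *Source type solutions of a fourth order nonlinear degenerate parabolic equation*, Nonlinear Anal. **18**, pp. 217–234 (1992).

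[4] Brezis, H., and Merle, F., *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Commun. PDE **16**, pp. 1223–1253 (1991).

[5] Chanillo, S., and Kiessling, M.K.-H., *Surfaces with prescribed Gauss curvature*, Duke Math. J. **105**, pp. 309–353 (2000).

[6] Chanillo, S., and Kiessling, M.K.-H., *The conformal plate buckling equation*, Commun. Pure Appl. Math. **55**, pp. 509–535 (2002). Our statements about this paper refer to arXiv:math/0104183, version of April 17, 2001.

[7] Chen, W., and Li, C., *Classification of solutions of some nonlinear elliptic equations*, Duke Math. J. **63**, pp. 615–622 (1991).

[8] Ferreira, R., and Bernis, F., *Source-type solutions to thin-film equations in higher dimensions*, European J. Appl. Math. **8**, pp. 507–524 (1997).

[9] Hwang, A.D., and Singer, M.A., *A momentum construction for circle-invariant Kähler metrics*, Trans. Amer. Math. Soc. **354**, pp. 2285–2325 (2002).

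[10] Kiessling, M.K.-H., and Lebowitz, J.L., *Dissipative stationary plasmas: Kinetic modeling, Bennett's pinch and generalizations*, Phys. Plasmas **1**, pp. 1841–1849 (1994).

[11] Schochet, S., *The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation*, Commun. PDE **20**, pp. 1077–1104 (1995).

[12] Thompson, A.C., *On certain contraction mappings in a partially ordered vector space*, Proc. Amer. Math. Soc. **14**, pp. 438–443 (1963).
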